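\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{questions}{Questions}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Eichler integrals and rigidity of quantum modularity]{Eichler integrals of arbitrary weight and the rigidity of their quantum modularity}
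\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Rolen showed that the Eichler integral of a half-integral weight cusp form is a quantum modular form. We prove this for forms of any complex weight and any multiplier, with no growth condition at the cusps. For non-cuspidal forms the boundary values require an explicit correction, which answers a question of theirs. For non-integral real weights and unitary multipliers, we then show that the transformation law is the only polynomial relation among these functions on $\Q$, even if the coefficients are merely H\"older continuous. The range of H\"older exponents is optimal. Finally, for forms holomorphic at the cusps, we show that rational M\"obius transformations are the only increasing real-analytic substitutions which give rise to functional equations.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

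For an integer $k\geq2$, Bol's identity says that the $(k-1)$-st derivative intertwines the modular actions of weights $2-k$ and $k$. Hence the Eichler integral $\wt f(\tau)=\sum_{n\geq1}a_f(n)n^{1-k}q^n$ of a cusp form of weight $k$ transforms in weight $2-k$ up to polynomials. Here $e(x):=e^{2\pi ix}$, $q^\nu:=e(\nu\tau)$, and $\tau\in\HH$. For non-integral $k$ there is no such differential operator, but the series still makes sense. Lawrence and Zagier \cite{LZ,Z1} found that, for certain theta functions, its radial limits at rational points transform up to real-analytic functions. Functions on $\Q$ with this property are now called quantum modular forms \cite{Z2}. Bringmann and Rolen \cite[Theorem 1.1]{BR} proved that every half-integral weight cusp form on $\Gamma_0(N)$ gives one (see also \cite{CLR}). Their first question was how to obtain a quantum modular form when $f$ is not cuspidal, so that $\wt f$ is singular at rational points.

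The theory has since grown in several directions. McSpirit and Rolen \cite{MR} showed that for half-integral weight cusp forms the cocycle of $\wt f$ continues holomorphically to a cut plane. Partial theta functions are treated in \cite{BN,CCFR,GO,HLSS}. Bruggeman, Choie, and Diamantis \cite{BCD} attached cocycles to forms of complex weight and unrestricted growth, and showed by cohomological arguments that these come from quantum automorphic forms in a more general sense. Pastor \cite{Pa} determined the regularity of fractional integrals of modular forms in the range where they are continuous, and Bettin and Drappeau \cite{BD} studied the distribution of values of quantum modular forms. For non-cuspidal forms of integral weight one is led to generalized Dedekind sums (see, for example, \cite{Mu}).

Here we prove quantum modularity for the boundary values of the $q$-series itself, with no hypothesis on the weight, the multiplier, or the growth. We then prove converse statements. By a \emph{form} of weight $k\in\C$ we mean a holomorphic function $f\colon\HH\to\C$ such that $f|_k\gamma=v(\gamma)f$, with $v(\gamma)\in\C^\times$, for all $\gamma$ in a subgroup $\Gamma$ of finite index in $\PSL_2(\Z)$. Nothing is assumed at the cusps. We write $\G:=\operatorname{PGL}_2^+(\Q)$. Our slash operators $|$ and $\|$ carry no multiplier and differ only by a choice of branch; all branches are fixed in Section 2.1. For a form $f=\sum_\nu a_f(\nu)q^\nu$, set
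\[
\wt f(\tau):=\sum_{\nu\neq0}a_f(\nu)\nu^{1-k}q^\nu .
\]
Near $x\in\Q$ we use the coordinate $z$ given by $\tau=x-\frac1z$, and we define
\begin{align*}
f_x(z)&:=z^{-k}f\left(x-\tfrac1z\right)=:\sum_\nu a_x(\nu)e(\nu z),\\
S_{f,x}(\tau)&:=z^{2-k}\sum_{\re\nu\leq0,\ \nu\neq0}a_x(\nu)\nu^{1-k}e(\nu z).
\end{align*}
Finally, if $x=\frac pr$ has denominator $\den(x)=r>1$, let $\sigma(x):=\frac{\overline p}{r}-\frac12$, where $p\overline p\equiv1\pmod r$ and $0<\overline p<r$. For $x\in\Z$, let $\sigma(x):=\frac12\operatorname{sgn}(x)$.

\begin{theorem}\label{main}
Let $f$ be a form of weight $k\in\C$, and let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$.
\begin{enumerate}
\item The function $h_{f,g}:=\wt{f|_kg}-\wt f\|_{2-k}g$ vanishes if $c=0$. Otherwise it continues holomorphically to the complement in $\C$ of the ray $-\frac dc+i[0,\infty)$.
\item As $\tau\to x\in\Q$ along any geodesic, there is an asymptotic expansion
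\[
\wt f(\tau)-S_{f,x}(\tau)\sim\F_{f,x}(\tau)=\sum_{n\geq-1}C_{f,n}(x)(\tau-x)^n,
\]
with $C_{f,-1}(x)=-(2\pi i)^{k-1}a_x(0)/\Gamma(k)$. If $gx\neq\infty$, then, as series at $x$,
\begin{equation}\label{strong}
\F_{f|_kg,x}-\F_{f,gx}\|_{2-k}g=h_{f,g}.
\end{equation}
\item Define $Q_f\colon\Q\to\C$ by
\[
Q_f(x):=C_{f,0}(x)-(k-1)C_{f,-1}(x)\den(x)^2\sigma(x).
\]
If $g\in\PSL_2(\Z)$, then at all but finitely many rational points
\begin{equation}\label{law}
Q_{f|_kg}-Q_f\|_{2-k}g=h_{f,g}.
\end{equation}
In particular, $Q_f$ is a quantum modular form of weight $2-k$ on $\Gamma$.
\item Let $k\notin\{1,0,-1,\dots\}$. If $a_x(0)=0$ for all $x\in\Q$, then \eqref{law} holds on $\Q\setminus\{g^{-1}\infty\}$ for every $g\in\G$. Otherwise exceptional points are unavoidable: no function $Q\colon\Q\to\C$ satisfies $v(\gamma)Q-Q\|_{2-k}\gamma=h_{f,\gamma}$ on $\Q\setminus\{\gamma^{-1}\infty\}$ for all $\gamma\in\Gamma$.
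\end{enumerate}
\end{theorem}

\noindent{\it Three remarks.}

\noindent 1) For a half-integral weight cusp form, $S_{f,x}$ and $a_x(0)$ vanish, and $Q_f$ is the radial limit of $\wt f$. We thus recover \cite[Theorem 1.1]{BR}, with the multiplier of \cite[(2.4)]{BR}, as well as the continuation proved in \cite{MR}.

\smallskip
\noindent 2) Parts (3) and (4) answer Question 1 of \cite{BR}. For a holomorphic modular form, a Mellin transform shows that $C_{f,0}(x)$ is the value at $s=k-1$ of the continuation of $\sum_{\nu>0}a_f(\nu)e(\nu x)\nu^{-s}$. For example, $\vartheta=\sum_{n\in\Z}q^{n^2}$ gives the weight $3/2$ quantum modular form
\[
Q_\vartheta\left(\frac pr\right)=-r\sum_{j=1}^r\left(B_2\left(\frac jr\right)+\frac{\sigma(p/r)}{4\pi i}\right)e\left(\frac{pj^2}r\right),
\]
where $B_2(t)=t^2-t+\frac16$. The arithmetic term which $\sigma$ removes has an analogue in the reciprocity law for cotangent sums \cite{BC}, and a correction of the same kind is used for those sums in \cite{BD}.

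\smallskip
\noindent 3) The proof of (1) gives a Bol identity in every weight. The cocycle of $\wt f$ continues across a real point if and only if that of $f$ does (Proposition \ref{bol}).

\smallskip
We next ask whether the functions $Q_f$ satisfy any further relations. Call a form \emph{unitary} if $k$ is real and $|v|=1$. We say that $f_1,\dots,f_m$ is an \emph{independent family} if the $f_\ell$ are unitary forms of weights $k_\ell\in\R\setminus\Z$, and those of any one weight are linearly independent. Below, $I\subset\R$ is a nonempty open interval, and $C^\alpha(I)$ is the ring of complex-valued functions which are locally of H\"older class $\alpha$. Thus $C^0(I)$ consists of all continuous functions.

\begin{theorem}\label{indep}
Let $f_1,\dots,f_m$ be an independent family.
\begin{enumerate}
\item Let $\alpha\geq0$ satisfy $\alpha>\frac{k_\ell}2-1$ for all $\ell$. If a polynomial $P$ with coefficients in $C^\alpha(I)$ satisfies
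\[
P\left(x;Q_{f_1}(x),\dots,Q_{f_m}(x),\overline{Q_{f_1}(x)},\dots,\overline{Q_{f_m}(x)}\right)=0
\]
for all $x\in I\cap\Q$, then $P=0$.
\item If all $k_\ell>2$, then no nonzero real-analytic function on $I\times\C^m$ vanishes at all the points $(x,Q_{f_1}(x),\dots,Q_{f_m}(x))$ with $x\in I\cap\Q$.
\end{enumerate}
\end{theorem}

Consequently, every polynomial relation with smooth coefficients among functions $Q_f(gx)$, with $f$ unitary of non-integral weight and $g\in\PSL_2(\Z)$, follows from \eqref{law} and linearity in $f$. For cusp forms the same holds with $g\in\G$. In weights $1/2$ and $3/2$, continuous coefficients may be allowed.

\begin{remark}
The range of $\alpha$ is optimal. If $f$ is a cusp form of non-integral weight $k>2$, then Hecke's bound gives $\wt f^{(n)}(\tau)\ll(\im\tau)^{k/2-1-n}$ for $n>\frac k2-1$. Hence $Q_f$ itself extends to an element of $C^{k/2-1}(\R)$ (see \cite[Theorem 1]{Pa}).
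\end{remark}

A general substitution does not preserve $\Q$, so we state our last results on $\HH$. A unitary form is \emph{holomorphic at the cusps} if $a_x(\nu)=0$ for all $x\in\Q$ and $\nu<0$.

\begin{theorem}\label{subst}
Let $f_1,\dots,f_m$ be an independent family of forms holomorphic at the cusps. Let $\phi_1,\dots,\phi_r\colon I\to\R$ be real-analytic with positive derivatives, and suppose that $\phi_{j'}\neq g\circ\phi_j$ for all $j'\neq j$ and $g\in\G$. Then the functions
\[
\wt f_\ell^{\,(n)}(\phi_j(\tau))\qquad(1\leq\ell\leq m,\ 1\leq j\leq r,\ n\geq0),
\]
defined for $\tau\in\HH$ near $I$, are algebraically independent over the ring of functions holomorphic in a complex neighborhood of $I$.
\end{theorem}

In particular, the substitutions, weights, and automorphy factors in Theorem \ref{main} are the only possible ones.

\begin{corollary}\label{cor}
Let $f_1,f_2$ be nonzero unitary forms of non-integral weights $k_1,k_2$, holomorphic at the cusps. Let $\phi\colon I\to\R$ and $\psi\colon I\to\C$ be real-analytic, with $\phi'>0$. Then $\wt f_2-\psi\cdot(\wt f_1\circ\phi)$ continues holomorphically across $I$ if and only if $k_2=k_1$, $\phi$ is an element $g$ of $\G$, and, for some $\lambda\in\C^\times$,
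\[
f_2=\lambda f_1|_{k_1}g,\qquad\psi(x)=\lambda(cx+d)^{k_1-2}.
\]
\end{corollary}

Section 2 fixes conventions, proves the Bol identity, and collects the facts about asymptotic expansions and horocycles which we need. Theorem \ref{main} is proved in Section 3, Theorem \ref{indep} in Section 4, and Theorem \ref{subst} and Corollary \ref{cor} in Section 5. Section 6 lists some problems that remain.

\section{Preliminaries}

\subsection{Modular forms and quantum modular forms}
We represent elements of $\PSL_2(\R)\supset\G$ by real matrices of determinant one with $c>0$ or $c=0<d$. For $\kappa\in\C$, both $F|_\kappa g$ and $F\|_\kappa g$ denote $(c\tau+d)^{-\kappa}F(g\tau)$, where
\[
0\leq\arg(c\tau+d)<\pi\ \text{ for }|,\qquad-\tfrac{3\pi}2<\arg(c\tau+d)<\tfrac\pi2\ \text{ for }\|.
\]
The second branch is continued from the lower half-plane, and we use it for powers of $cx+d$ with $x$ real. The operator $|$ on $\HH$, and the operator $\|$ near real points, are group actions up to constant factors. These factors have modulus one if $\kappa$ is real. In particular, if $f$ is a (unitary) form and $g\in\G$, then so is $f|_kg$. Note that $f_x=f|_kg_x$ with $g_x:=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$.

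A holomorphic function $F$ on $\HH$ is \emph{quasi-periodic} if $F(\tau+M)=\omega F(\tau)$ for some $M>0$ and $\omega\in\C^\times$. Then $F=\sum a_F(\nu)q^\nu$, where $\nu$ runs over a coset of $\frac1M\Z$ in $\C$, and the terms with $\re\nu\leq0$ sum to an entire function. Forms are quasi-periodic with $M\in\N$, and unitary forms have real frequencies $\nu$. Given $k$, we define $\wt F$ as in Section 1, with
\begin{equation}\label{argnu}
-\tfrac{3\pi}2\leq\arg\nu<\tfrac\pi2 .
\end{equation}
The same branch is used in $S_{f,x}$. Other powers are principal unless stated otherwise. Comparing Fourier coefficients gives
\begin{equation}\label{affine}
\wt{F|_kg}=\wt F\|_{2-k}g\qquad\text{if }c=0.
\end{equation}
We use the following form of Zagier's definition \cite{Z2}.

\begin{defn}
A function $Q\colon\Q\to\C$ is a quantum modular form of weight $\kappa$ on $\Gamma$, with multiplier $v$, if for each $\gamma\in\Gamma$ the cocycle $Q-v(\gamma)^{-1}Q\|_\kappa\gamma$ extends to a real-analytic function on the complement in $\R$ of a finite set.
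\end{defn}

We also need a reciprocity law for $\sigma$.

\begin{lemma}\label{saw}
For $\gamma\in\PSL_2(\Z)$ and all but finitely many $x\in\Q$,
\[
\sigma(x)-\sigma(\gamma x)=\frac{c}{\den(x)^2(cx+d)}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\rho_\gamma(x)$. We have $\den(\gamma x)=|cx+d|\den(x)$, so logarithmic differentiation of the cocycle relation for $cx+d$ gives $\rho_{\gamma\delta}(x)=\rho_\gamma(\delta x)+\rho_\delta(x)$. It thus suffices to treat the two generators. First, $\sigma(x+1)=\sigma(x)$ for $x\neq0,-1$. Next, for coprime $p,r\geq1$, choose inverses $\overline p\in[1,r]$ modulo $r$ and $\overline r\in[1,p]$ modulo $p$. Then $p\overline p+r\overline r$ lies in $[2,2pr]$ and is $1$ modulo $pr$, so it equals $pr+1$. Hence $\sigma(\frac pr)+\sigma(\frac rp)=\frac1{pr}$. As $\sigma$ is odd, this is the claim for $x\mapsto-1/x$.
\end{proof}

\subsection{Truncated Eichler integrals}
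As in \cite{BCD} and \cite{BN}, we move the endpoint of the Eichler integral from the cusp to a point $w\in\HH$. For $F$ holomorphic on a convex open set containing $\tau$ and $w$, put
\begin{align*}
\Phi_F(\tau,w)&:=\frac1{\Gamma(k-1)}\int_0^1F(\tau+t(w-\tau))\,t^{k-2}dt,\\
E_F(\tau;w)&:=(-2\pi i(w-\tau))^{k-1}\Phi_F(\tau,w)\qquad(\im\tau<\im w).
\end{align*}
The integral converges for $\re k>1$. Integration by parts continues $\Phi_F$ to a holomorphic function of $(\tau,w,k)$ for all $k\in\C$. All integrals below with such an endpoint are understood in this way. Identities among them therefore need only be checked for $\re k>1$, with $F$ held fixed.

\begin{lemma}\label{trunc}
Let $F$ be holomorphic on $\HH$, $w\in\HH$, and $g\in\PSL_2(\R)$.
\begin{enumerate}
\item We have $\Phi_{F|_kg}(\tau,w)=(c\tau+d)^{-1}(cw+d)^{1-k}\Phi_F(g\tau,gw)$.
\item Near any real $x\neq g^{-1}\infty$, we have $E_{F|_kg}(\,\cdot\,;w)=E_F(\,\cdot\,;gw)\|_{2-k}g$.
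\item If $F$ is quasi-periodic, then $R_F(\,\cdot\,;w):=\wt F-E_F(\,\cdot\,;w)$ continues holomorphically to the half-plane $\im\tau<\im w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u=\tau+t(w-\tau)$, then $gu=g\tau+s(gw-g\tau)$ with $s=t\frac{cw+d}{cu+d}$, and
\[
s^{k-2}ds=(c\tau+d)(cw+d)^{k-1}(cu+d)^{-k}t^{k-2}dt.
\]
For $w$ close to $\tau$, the path of $s$ can be deformed to $[0,1]$, which gives the identity. It extends to all $w$ by analytic continuation.

(2) By (1), it suffices to check that
\[
\arg(-i(gw-g\tau))=\arg(-i(w-\tau))-\arg(cw+d)-\arg(c\tau+d),
\]
where the last argument is the one used for $\|$. This is true modulo $2\pi$, and both sides vanish at $\tau=\overline w$. By continuity it holds on a neighborhood of $\{\im\tau\leq0\}\setminus\{g^{-1}\infty\}$.

(3) The claim is clear for the terms with $\re\nu\leq0$, whose sum is entire. We may thus assume that all $\re\nu>0$. Termwise integration gives
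\begin{equation}\label{vertical}
\wt F(\tau)=\frac{(2\pi)^{k-1}}{\Gamma(k-1)}\int_0^\infty F(\tau+it)\,t^{k-2}dt.
\end{equation}
By Cauchy's theorem,
\[
R_F(\tau;w)=\frac{-2\pi i}{\Gamma(k-1)}\int_w^{w+i\infty}F(u)(-2\pi i(u-\tau))^{k-2}du,
\]
and this is holomorphic for $\im\tau<\im w$.
\end{proof}

This already yields the Bol identity mentioned in Section 1.

\begin{proposition}\label{bol}
Let $F,G$ be quasi-periodic, $k\in\C$, $g\in\PSL_2(\R)$, and $x\in\R\setminus\{g^{-1}\infty\}$. Then $G-F|_kg$ continues holomorphically to a neighborhood of $x$ if and only if $\wt G-\wt F\|_{2-k}g$ does.
\end{proposition}

\begin{proof}
Put $U:=G-F|_kg$. By Lemma \ref{trunc}, near $x$ we have
\begin{equation}\label{key}
\wt G-\wt F\|_{2-k}g=E_U(\,\cdot\,;w)+R_G(\,\cdot\,;w)-R_F(\,\cdot\,;gw)\|_{2-k}g.
\end{equation}
If $U$ continues to a disk about $x$, choose $w$ in that disk. Then all terms on the right continue to a neighborhood of $x$.

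For the converse, note that near $x$ we have $\|_{2-k}g=\omega\,|_{2-k}g$ and $\|_kg=\omega^{-1}|_kg$, where $\omega=1$ if $cx+d>0$ and $\omega=e(-k)$ otherwise. Now apply the first part in weight $2-k$ to $\omega\wt F$ and $\wt G$. Their Eichler integrals in that weight are $\omega F$ and $G$, up to additive constants.
\end{proof}

\subsection{Asymptotic expansions}
Let $\widehat{\mathcal R}$ be the ring of finite sums $\sum z^\kappa u_\kappa(1/z)$, with $\kappa\in\R$ and $u_\kappa$ formal power series. Let $\mathcal R$ be the subring in which the $u_\kappa$ converge. The first lemma allows us to treat oscillating factors as constants.

\begin{lemma}\label{freeze}
Let $z_0\in\C$, $M>0$, and $\omega=(\omega_1,\dots,\omega_N)$ with all $|\omega_j|=1$. Let $W(z;Y_1,\dots,Y_N)$ be a polynomial in $Y$ whose coefficients have asymptotic expansions in $\widehat{\mathcal R}$ along $z=z_0+tM$, $t\in\N$. If $W(z_0+tM;\omega^t)=0$ for all large $t$, then the asymptotic expansion of $W(z;1,\dots,1)$ is zero.
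\end{lemma}

\begin{proof}
Write the expansion of $W$ as $\sum W_\kappa(Y)z^\kappa$. Suppose that $W_\kappa(\omega^{t})\neq0$ for some $t\in\Z$, and take the largest such $\kappa$. Then $W_\kappa(\omega^t)\to0$ as $t\to\infty$. This is impossible, since $\omega^t$ returns arbitrarily close to each of its values. Hence $W_\kappa(\omega^0)=0$ for all $\kappa$.
\end{proof}

For large $R$, let
\[
\Sigma_0:=\left\{z:|z|>R,\ |\arg z|<\tfrac{2\pi}3\right\},\qquad\Sigma_1:=-\Sigma_0.
\]
The next lemma is a case of classical theorems of Ramis--Sibuya and Watson. We include the short proof.

\begin{lemma}\label{watson}
For $j=0,1$, let $U^j$ be holomorphic on $\Sigma_j$ and $O(|z|^{-N})$ there for every $N$. If $U^1-U^0$ decays exponentially in both directions along the imaginary axis, then $U^0=U^1=0$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula to $z^NU^0$ and $z^NU^1$ on the right and left halves of $\{|z|>2R\}$, respectively, and add the results. Only $U^1-U^0$ is integrated along the imaginary axis. Thus $|z^NU^j(z)|\leq C^{N+1}N!$ for all $N$ and all real $z\in\Sigma_j$ with $|z|>4R$. Optimizing $N$ shows that $U^j$ decays exponentially on the real axis. The function $\zeta\mapsto U^j((-1)^j(4R+\zeta^{5/4}))$ is therefore bounded for $\re\zeta>0$, and decays faster than any exponential as $\zeta\to+\infty$. By the Phragm\'en--Lindel\"of principle it vanishes.
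\end{proof}

Both converse theorems are reduced to the following auxiliary statement, which is proved in Section 4. A bar over a series denotes conjugation of its coefficients.

\begin{proposition}\label{formal}
Let $f_1,\dots,f_m$ be an independent family and $x\in\Q$. Then the series $\F_{f_\ell,x},\overline{\F_{f_\ell,x}}\in\C((1/z))$, together with all of their derivatives, are algebraically independent over $\mathcal R$.
\end{proposition}

\subsection{Horocycles}
Put $G:=\PSL_2(\R)$ and $T_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and let $\Gamma$ have finite index in $\PSL_2(\Z)$. We let $T_t$ act diagonally on $(\Gamma\backslash G)^r$. Ratner's theorem \cite{Ra} states that for each point $p$ of this space there is a closed connected subgroup $L\subset G^r$, containing all $T_t$, with the following properties. The orbit $pL$ is closed and carries an $L$-invariant probability measure, and $(pT_t)_{t\geq0}$ is equidistributed for this measure. For $r=1$ and $p=\Gamma\mu$ with $\mu\infty$ irrational, the measure is Haar measure \cite{DS}. We need a well-known consequence (compare \cite{BSZ}).

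\begin{lemma}\label{ratner}
Let $\mu_1,\dots,\mu_r\in G$, and suppose that the points $\mu_j\infty$ are irrational and pairwise inequivalent under $\G$. Then every point of $(\Gamma\backslash G)^r$ is a limit of $(\Gamma\mu_jT_t)_j$ along some sequence $t\to+\infty$.
\end{lemma}

\begin{proof}
We must show that $L=G^r$. By the case $r=1$, the group $L$ surjects onto each factor. Suppose that $L\neq G^r$. Since $\mathfrak{sl}_2(\R)$ is simple, Goursat's lemma shows that the projection of the Lie algebra of $L$ to some pair of factors $j\neq j'$ is the graph of an automorphism. This automorphism fixes the generator of $T_t$, so it is conjugation by some $T_s$. Put $g:=\mu_{j'}T_s\mu_j^{-1}$ and $\mu:=(\mu_1,\dots,\mu_r)$. Every element $\gamma$ of the lattice $\Gamma^r\cap\mu L\mu^{-1}$ in $\mu L\mu^{-1}$ then satisfies $\gamma_{j'}=g\gamma_jg^{-1}$. The $\gamma_j$ form a subgroup of $\Gamma$ of finite covolume in $G$, hence of finite index. Thus $g$ maps cusps to cusps, and so $g\in\G$. As $g\mu_j\infty=\mu_{j'}\infty$, this is a contradiction.
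\end{proof}

\section{Proof of Theorem \ref{main}}

Part (1) follows from \eqref{affine} if $c=0$. Otherwise, take $F=f$ and $G=f|_kg$ in \eqref{key}, so that $U=0$. The left-hand side is holomorphic on $\HH$ away from the ray above $-\frac dc$. The right-hand side is holomorphic on a neighborhood of $\{\im\tau\leq0\}\setminus\{-\frac dc\}$. This proves (1).

We now fix $x\in\Q$ and determine the behavior of $\wt f$ near $x$. For $|z|>1$, put
\begin{align*}
K_F(z)&:=(2\pi i)^{k-1}z\left(1-\tfrac iz\right)^{k-1}\Phi_F(z,i)\\
&\phantom{:}=\frac{(2\pi i)^{k-1}}{\Gamma(k-1)}\int_i^zF(u)\left(1-\frac uz\right)^{k-2}du.
\end{align*}
Lemma \ref{trunc} (1), with $g=g_x$ and $w=i$, gives $E_f(x-\frac1z;x+i)=K_{f_x}(z)$. For the constant function $1$ we have $\Phi_1=1/\Gamma(k)$. Therefore, by Lemma \ref{trunc} (3),
\begin{equation}\label{local}
\wt f\left(x-\tfrac1z\right)=V(z)+K_{f_x-a_x(0)}(z),
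\end{equation}
where $V(z)=\frac{(2\pi i)^{k-1}}{\Gamma(k)}a_x(0)z+O(1)$ is meromorphic at $z=\infty$.

Let $F=\sum a(\nu)e(\nu z)$ be a subseries of $f_x$. We call $\theta\in\R$ \emph{admissible} for $F$ if $\inf\im(\nu e^{i\theta})>0$, where $\nu$ runs over the frequencies of $F$. In that case $F$ converges on $\HH+e^{i\theta}[0,\infty)$ and decays exponentially in the direction $\theta$. We set
\[
K_{F,\theta}(z):=\frac{(2\pi i)^{k-1}}{\Gamma(k-1)}\int_i^{i+e^{i\theta}\infty}F(u)\left(1-\frac uz\right)^{k-2}du.
\]

\begin{lemma}\label{ray}
Let $\theta$ be admissible, let $\delta>0$, and for large $R$ let
\[
\Sigma:=\{z:|z|>R,\ \theta-2\pi+\delta<\arg z<\theta-\delta\}.
\]
Then $K_{F,\theta}$ is holomorphic on $\Sigma$ and has a uniform asymptotic expansion in $\C[[1/z]]$ there. For $z\in\Sigma\cap\HH$, and for all $z\in\Sigma$ if $F$ is entire,
\[
K_F(z)=K_{F,\theta}(z)+z^{2-k}\sum a(\nu)\nu^{1-k}e(\nu z).
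\]
Here $\arg z$ is as in the definition of $\Sigma$, and $-\theta<\arg\nu<\pi-\theta$.
\end{lemma}

\begin{proof}
For $z\in\Sigma$, $u$ on the ray of integration, and $0\leq s\leq1$, the number $1-su/z$ stays a fixed distance from $(-\infty,0]$. Taylor's formula for $(1-u/z)^{k-2}$ and the decay of $F$ give the first claim.

Now consider the half-strip with base $[i,z]$ and direction $e^{i\theta}$. On it, $1-u/z$ lies in the cone spanned by $1-i/z$ and $-e^{i\theta}/z$, which avoids the negative axis. By Cauchy's theorem, $K_F-K_{F,\theta}$ is minus the integral over the ray $u=z+te^{i\theta}$. On this ray $\arg(1-u/z)=\theta-\pi-\arg z$. Hence $e(\nu u)$ contributes
\[
\frac{(2\pi i)^{k-1}}{\Gamma(k-1)}e^{i(\theta-\pi)(k-1)}z^{2-k}e(\nu z)\int_0^\infty e\left(\nu te^{i\theta}\right)t^{k-2}dt.
\]
The last integral is $\Gamma(k-1)(-2\pi i\nu e^{i\theta})^{1-k}$, where the base has argument $\arg\nu+\theta-\frac\pi2$. The product is $z^{2-k}\nu^{1-k}e(\nu z)$.
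\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)--(4)]
We split $f_x-a_x(0)$ into finitely many subseries, each with an admissible $\theta\in(\frac\pi2,\frac{5\pi}2)$ for which the branch of $\arg\nu$ in Lemma \ref{ray} is \eqref{argnu}. Take $\theta=\frac{3\pi}4$ for the terms with $\re\nu$ large and positive, and $\theta=\frac{3\pi}2$ for those with $\re\nu$ large and negative. For each of the finitely many remaining terms, take any $\theta$ in the nonempty set $(\frac\pi2,\frac{5\pi}2)\cap(-\arg\nu,\pi-\arg\nu)$.

Geodesics ending at $x$ are vertical lines in the coordinate $z$. On such a line $\arg z\to\frac\pi2$, and the terms with $\re\nu>0$ decay exponentially. Thus \eqref{local} and Lemma \ref{ray} give the expansion in (2), and $V$ gives the value of $C_{f,-1}(x)$.

Since $g$ preserves geodesics and asymptotic expansions are unique, \eqref{strong} follows once we show that $S_{f|_kg,x}=S_{f,gx}\|_{2-k}g$ near $x$. Put $J:=cx+d$. The coordinate of $g\tau$ at $gx$ is
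\[
z'=J(c\tau+d)z=J^2z-cJ.
\]
Let $\epsilon=0$ if $J>0$ and $\epsilon=1$ otherwise. Near $x$, the argument of $c\tau+d$ is $\arg z'-\arg z+\epsilon\pi$ for $|$, and $\arg z'-\arg z-\epsilon\pi$ for $\|$. Hence
\[
(f|_kg)_x(z)=|J|^ke^{-\pi i\epsilon k}f_{gx}(z'),\qquad(c\tau+d)^{k-2}z'^{\,2-k}=|J|^{2-k}e^{-\pi i\epsilon k}z^{2-k},
\]
where the second formula uses the branch for $\|$. Passing from $z'$ to $z$ multiplies each frequency by $J^2$, and so multiplies $\nu^{1-k}$ by $|J|^{2-2k}$. The two singular parts therefore agree, and (2) is proved.

We have $(g\tau-gx)^{-1}=J(c\tau+d)(\tau-x)^{-1}$. The first two coefficients of \eqref{strong} thus read
\begin{align}
C_{f|_kg,-1}(x)&=J^kC_{f,-1}(gx),\label{res}\\
C_{f|_kg,0}(x)-J^{k-2}C_{f,0}(gx)&=h_{f,g}(x)+(k-1)\frac cJ\,C_{f|_kg,-1}(x).\label{const}
\end{align}
If $g\in\PSL_2(\Z)$, then $\den(gx)^2=J^2\den(x)^2$, and the difference of the two sides of \eqref{law} is
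\[
(k-1)C_{f|_kg,-1}(x)\left(\frac cJ-\den(x)^2(\sigma(x)-\sigma(gx))\right).
\]
Lemma \ref{saw} now gives (3).

The first claim of (4) is immediate from \eqref{res} and \eqref{const}. Suppose instead that $a_x(0)\neq0$, so that $(k-1)C_{f,-1}(x)\neq0$. Let $\gamma\in\Gamma$ be parabolic with fixed point $x$. Then $c\neq0$ and $J=\pm1$, and \eqref{res} gives $v(\gamma)=J^k=J^{k-2}$. Hence $v(\gamma)Q-Q\|_{2-k}\gamma$ vanishes at $x$ for every function $Q$. Applying this to $C_{f,0}$ in \eqref{const} shows that $h_{f,\gamma}(x)\neq0$, which completes the proof.
\end{proof}

\section{Proof of Proposition \ref{formal} and Theorem \ref{indep}}

From now on all forms are unitary and of non-integral weight. We choose one group $\Gamma$ for all members of a family.

\subsection{Expansions at a rational point}
Let $f_x^+$ and $f_x^-$ be the parts of $f_x$ with $\nu>0$ and $\nu<0$. With $V$ as in \eqref{local}, define
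\[
H^0:=V+K_{f_x^+,\frac{3\pi}4}+K_{f_x^-,\frac{5\pi}4},\qquad H^1:=V+K_{f_x^+,\frac{9\pi}4}+K_{f_x^-,\frac{7\pi}4}.
\]
By Lemma \ref{ray}, $H^j$ is holomorphic and has an asymptotic expansion on a sector slightly larger than $\Sigma_j$. The expansion may therefore be differentiated on $\Sigma_j$. The same lemma gives
\begin{equation}\label{right}
\wt f\left(x-\tfrac1z\right)=H^0(z)+z^{2-k}\wt{f_x}(z)\qquad(z\in\Sigma_0\cap\HH).
\end{equation}
Moreover, on $\Sigma_0\cap\Sigma_1$ we have
\begin{equation}\label{jump}
H^1(z)-H^0(z)=(1-e(\pm k))z^{2-k}\sum_{\pm\nu>0}a_x(\nu)\nu^{1-k}e(\nu z)\qquad(\pm\im z>0).
\end{equation}
Indeed, for $\im z>0$ the only difference between the two applications of Lemma \ref{ray} is that positive $\nu$ have argument $0$ for $H^0$ and $-2\pi$ for $H^1$. For $\im z<0$, the two integrals of $f_x^+$ agree by Cauchy's theorem. The lemma then applies to the entire function $f_x^-$, with $\arg z$ larger by $2\pi$ for $H^1$. By \eqref{right} and \eqref{jump}, both $H^0$ and $H^1$ have the expansion $\F_{f,x}$.

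We first treat linear relations.

\begin{lemma}\label{linear}
Let $f_1,\dots,f_m$ be an independent family. If a finite sum $\sum\lambda_{\ell,n}\wt f_\ell^{\,(n)}$ with $\lambda_{\ell,n}\in\C$ is entire, then all $\lambda_{\ell,n}$ vanish.
\end{lemma}

\begin{proof}
Take $x=0$ and put $F_\ell:=(f_\ell)_0$. We have $\partial_\tau=z^2\partial_z$, and
\begin{equation}\label{leibniz}
(z^2\partial_z)^n(z^\kappa B)=\kappa(\kappa+1)\cdots(\kappa+n-1)z^{\kappa+n}B+\dots+z^{\kappa+2n}B^{(n)}.
\end{equation}
By \eqref{right}, the function $\sum\lambda_{\ell,n}(z^2\partial_z)^n(z^{2-k_\ell}\wt F_\ell)$ has an asymptotic expansion in integral powers of $z$ as $\re z\to+\infty$ along horizontal lines. By \eqref{leibniz}, it is also a finite sum of non-integral powers of $z$ times quasi-periodic functions with real frequencies and a common $M$. Lemma \ref{freeze} shows that the total coefficient of each of these powers vanishes at every $z_0\in\HH$.

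Suppose that some $\lambda_{\ell,n}\neq0$, and let $W$ be the maximum of $2n-k_\ell$ over such pairs. Let $(\ell,n_\ell)$ run over the pairs attaining it. The highest power of $z$ gives $\sum\lambda_{\ell,n_\ell}\wt F_\ell^{(n_\ell)}=0$. Since $1-k_\ell+n_\ell=1+W-n_\ell$, comparing Fourier coefficients yields
\[
\sum\lambda_{\ell,n_\ell}(2\pi i)^{2n_\ell}F_\ell^{(N-n_\ell)}=0
\]
for any integer $N>\max n_\ell$. Now insert $F_\ell(-1/z)=z^{k_\ell}(F_\ell)_0(z)$, and use \eqref{leibniz} and Lemma \ref{freeze} again. The lowest exponent of $z$ contributed by $\ell$ is $k_\ell+N-n_\ell=N+\frac12(k_\ell-W)$. The lowest power overall thus involves only forms of one weight, and the product in \eqref{leibniz} is nonzero because $k_\ell\notin\Z$. We obtain a nontrivial linear relation among the $(F_\ell)_0$ of that weight, hence among the corresponding $f_\ell$. This is a contradiction.
\end{proof}

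The passage to nonlinear relations follows a principle from the work of \'Ecalle \cite{Ec} and Ramis: relations among divergent series are preserved by their Stokes jumps. For half-integral weight cusp forms, the jump \eqref{jump} also appears in \cite{MR}.

\begin{proof}[Proof of Proposition \ref{formal}]
Separating the exponents of $z$ modulo $\Z$ splits any relation over $\mathcal R$ into relations with coefficients meromorphic at $\infty$. Suppose that $P(z;X)\neq0$ is such a relation, of least total degree in $X$. Then there is no nonzero relation over $\mathcal R$ of lower degree. After conjugating if necessary, we may assume that $P$ involves a variable belonging to an unconjugated series.

For $j=0,1$, let $\mathbf H^j$ be the vector of the corresponding derivatives of the functions $H_\ell^j(z)$ and $\overline{H_\ell^j(\overline z)}$, where $H^j_\ell$ belongs to $f_\ell$. Then $P(z;\mathbf H^j)$ has asymptotic expansion zero on $\Sigma_j$. By \eqref{jump} and Lemma \ref{watson},
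\begin{equation}\label{both}
P(z;\mathbf H^0)=P(z;\mathbf H^1)=0.
\end{equation}
On the positive imaginary axis, \eqref{jump} gives $\mathbf H^1-\mathbf H^0=\sum_{\nu>0}\mathbf d_\nu(z)e(\nu z)$, where the vectors $\mathbf d_\nu$ have entries in $\mathcal R$. Write $a_\ell(\nu)$ for the coefficients of $(f_\ell)_x$. The entry of $\mathbf d_\nu$ belonging to $\partial_z^n\F_{f_\ell,x}$ is
\begin{equation}\label{entry}
(1-e(k_\ell))\,a_\ell(\nu)\,\nu^{1-k_\ell}(\partial_z+2\pi i\nu)^nz^{2-k_\ell}.
\end{equation}
For the conjugate series, $a_\ell(\nu)$ is replaced by a constant multiple of $\overline{a_\ell(-\nu)}$.

Let $Z$ be a formal variable, put $\mathbf d:=\sum\mathbf d_\nu Z^\nu$, and expand
\[
P(z;X+\mathbf d)=P(z;X)+\sum_{\nu>0}P_\nu(z;X)Z^\nu.
\]
Only finitely many exponents lie below any bound, and each $P_\nu\in\mathcal R[X]$ has lower degree than $P$. Suppose that some $P_\nu\neq0$, and take the least such $\nu$. Dividing the difference of the equations \eqref{both} by $e(\nu z)$ shows that $P_\nu(z;\mathbf H^0)$ decays exponentially on the positive imaginary axis. So $P_\nu$ is a relation of lower degree, which is impossible.

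Thus $P$ is invariant under translation by $\mathbf d$, and hence by all integer multiples of $\mathbf d$. Its derivative in the direction $\mathbf d$ therefore vanishes. That is, $\mathbf d_\nu\cdot\nabla_XP=0$ for every $\nu>0$. Evaluate this at a point $(z,X)$ where the derivative of $P$ in some unconjugated variable is nonzero. In \eqref{entry} we have $e(k_\ell)\neq1$, and the last factor is a polynomial in $\nu$ of exact degree $n$. We obtain polynomials $p_\ell$, not all zero, and $p_\ell^*$ such that
\[
\sum_\ell p_\ell(\nu)a_\ell(\nu)\nu^{1-k_\ell}=\sum_\ell p^*_\ell(\nu)\overline{a_\ell(-\nu)}\nu^{1-k_\ell}\qquad(\nu>0).
\]
The right-hand side decays faster than any exponential, since each $(f_\ell)_x^-$ is entire. Hence $\sum p_\ell(\frac1{2\pi i}\partial_z)\wt{(f_\ell)_x}$ is entire. This contradicts Lemma \ref{linear} for the independent family $(f_\ell)_x$.
\end{proof}

\subsection{Values at quadratic irrationals}
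To reach the optimal exponent we use self-similarity at quadratic irrationals, a phenomenon known for Riemann's function \cite{Du} and for continuous fractional integrals \cite{Pa}. Let $\mathcal K$ be the set of real quadratic irrationals. We first extend $Q_f$ to $\mathcal K$.

Each $\xi\in\mathcal K$ is the attracting fixed point of a hyperbolic $\gamma\in\Gamma$. Choose $\mu\in\PSL_2(\R)$ and $0<\lambda<1$ with
\[
\mu(0)=\xi,\qquad\mu'(0)=1,\qquad\gamma\mu(s)=\mu(\lambda s).
\]
Put $\beta:=\frac k2-1\notin\Z$. By the chain rule, the substitution $F\mapsto\mu'(s)^{-\beta}F(\mu(s))$ turns the operator $\|_{2-k}\gamma$ near $\xi$ into
\begin{equation}\label{dilate}
U(s)\longmapsto\omega\lambda^{-\beta}U(\lambda s),
\end{equation}
where $|\omega|=1$. The eigenvalues $\omega\lambda^{n-\beta}$ on the monomials $s^n$ tend to zero, and none has modulus one. Hence, for every constant $\omega'$ of modulus one, $F\mapsto\omega'F-F\|_{2-k}\gamma$ is a bijection on holomorphic germs at $\xi$.

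\begin{lemma}\label{quad}
There is a unique holomorphic germ $A_{f,\xi}$ at $\xi$ such that $\wt f-A_{f,\xi}$ is an eigenfunction of $\|_{2-k}\gamma$, with eigenvalue of modulus one, for some hyperbolic $\gamma\in\PSL_2(\Z)$ with attracting fixed point $\xi$. If we set $Q_f(\xi):=A_{f,\xi}(\xi)$, then \eqref{law} holds on $\mathcal K$ for all $g\in\PSL_2(\Z)$.
\end{lemma}

\begin{proof}
For existence, take $\gamma\in\Gamma$ and solve
\begin{equation}\label{cohom}
v(\gamma)A_{f,\xi}-A_{f,\xi}\|_{2-k}\gamma=h_{f,\gamma}.
\end{equation}
For uniqueness, note that any two choices of $\gamma$ have a common power. The difference of two germs is then annihilated by a product of two of the bijections above, and so is zero. Finally,
\[
\left(\wt f-A_{f,g\xi}\right)\|_{2-k}g=\wt{f|_kg}-\left(h_{f,g}+A_{f,g\xi}\|_{2-k}g\right)
\]
is an eigenfunction of the required kind at $\xi$. Thus $A_{f|_kg,\xi}=h_{f,g}+A_{f,g\xi}\|_{2-k}g$.
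\end{proof}

\subsection{Proof of Theorem \ref{indep}}
Let $X=(X_1,\dots,X_{2m})$ be the vector formed by the functions $Q_{f_\ell}$ and their conjugates. If $X_j$ belongs to $f_\ell$, put $\beta_j:=\frac{k_\ell}2-1$. Let $\mathcal T$ be either $\Q$ or $\mathcal K$. We prove (1) for both sets $I\cap\mathcal T$ simultaneously.

\smallskip
\noindent\emph{Step 1: real-analytic coefficients.} Suppose that $P$ has real-analytic coefficients and is a relation on $I\cap\mathcal T$. Choose $g\in\PSL_2(\Z)$ with $x:=g\infty\in I$. Then $g\tau=x-\frac1z$ with $z=c(c\tau+d)$. By \eqref{affine} and \eqref{right}, we have $h_{f,g}(\tau)=-(c\tau+d)^{k-2}H^0(z)$ near large positive $\tau$. For large $y\in\mathcal T$ and $z=c(cy+d)$, the law \eqref{law} therefore reads
\[
Q_{f_\ell}\left(x-\tfrac1z\right)=H_\ell^0(z)+(z/c)^{2-k_\ell}Q_{f_\ell|_{k_\ell}g}(y).
\]
Applying \eqref{law} to a translation, we find $M\in\N$ such that, for large $y$, the last factor is multiplied by a constant of modulus one under $y\mapsto y+M$. Lemma \ref{freeze} now gives the formal identity $P(x-\frac1z;\mathbf F+\mathbf c)=0$. Here $\mathbf F$ is the vector of the $\F_{f_\ell,x}$ and their conjugates, and $\mathbf c\in\mathcal R^{2m}$. By Proposition \ref{formal}, $P=0$.

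\smallskip
\noindent\emph{Step 2: rescaling.} Fix $\xi\in I\cap\mathcal K$, with $\gamma\in\Gamma$, $\mu$, and $\lambda$ as in Section 4.2. Let $A=(A_j)$ be the vector of the $A_{f_\ell,\xi}$ and their conjugates on the real line, so that $A(\xi)=X(\xi)$. For small $s\neq0$ with $\mu(s)\in\mathcal T$, put
\[
B_j(s):=\mu'(s)^{-\beta_j}(X_j-A_j)(\mu(s)).
\]
By Step 1, applied to a small interval, the functions $s,B_1(s),\dots,B_{2m}(s)$ are algebraically independent over $\C$. The finitely many exceptions to \eqref{law} for $\gamma$ lie away from $\xi$. Thus \eqref{law}, \eqref{dilate}, and \eqref{cohom} give $B_j(\lambda s)=\omega_j\lambda^{\beta_j}B_j(s)$ with $|\omega_j|=1$. Let $t\to\infty$ through integers for which all $\omega_j^t\to1$, and put $\varepsilon:=\lambda^t$. For fixed $s$ and $x=\mu(\varepsilon s)\in\mathcal T$, we obtain
\begin{equation}\label{zoom}
X_j(x)=A_j(x)+\varepsilon^{\beta_j}(B_j(s)+o(1)).
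\end{equation}

\smallskip
\noindent\emph{Step 3: H\"older coefficients.} Suppose that a nonzero relation $P$ over $C^\alpha(I)$ holds for one of the two sets $\mathcal T$. Choose $P$ and $\mathcal T$ with the total degree of $P$ minimal. This degree is positive, since $\mathcal T$ is dense.

Assume first that $P$ involves a variable with $\beta_j<0$. Write $P=\sum_{\mathbf n}P_{\mathbf n}X^{\mathbf n}$, where the $X^{\mathbf n}$ are monomials in the variables with $\beta_j<0$, and the $P_{\mathbf n}\neq0$ are polynomials in the others. Let $W<0$ be the least value of $\mathbf n\cdot\beta:=\sum n_j\beta_j$. Insert \eqref{zoom}, multiply by $\varepsilon^{-W}$, and pass to the limit. This gives
\[
\sum_{\mathbf n\cdot\beta=W}P_{\mathbf n}(\xi;X(\xi))B(s)^{\mathbf n}=0.
\]
Hence $P_{\mathbf n}(\xi;X(\xi))=0$ whenever $\mathbf n\cdot\beta=W$. As $\xi$ was arbitrary, this is a relation of lower degree on $I\cap\mathcal K$, a contradiction.

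So all variables in $P$ have $\beta_j>0$. Let $\beta$ be the least of these exponents. Then \eqref{zoom} gives
\begin{equation}\label{lin}
0=P(x;A(x))+\varepsilon^\beta\sum_{\beta_j=\beta}\frac{\partial P}{\partial X_j}(\xi;X(\xi))B_j(s)+o\left(\varepsilon^\beta\right).
\end{equation}
The function $u\mapsto P(\mu(u);A(\mu(u)))$ is of class $C^\alpha$ near $0$. Since $\alpha>\beta$ and $\beta\notin\Z$, it equals $p(u)+o(|u|^\beta)$ for a polynomial $p$ of degree less than $\beta$. By \eqref{lin}, $p(\varepsilon s)=O(\varepsilon^\beta)$, which forces $p=0$. The sum in \eqref{lin} therefore vanishes for all $s$, and so each of its coefficients vanishes. Some $\partial P/\partial X_j$ with $\beta_j=\beta$ is nonzero, and we again have a relation of lower degree on $I\cap\mathcal K$. This proves (1).

\smallskip
\noindent\emph{Step 4: proof of (2).} Let $\Psi$ be real-analytic and vanish at the given points. Expand $\Psi(\mu(u),(A_{f_\ell,\xi}(\mu(u))+Y_\ell)_\ell)$ as a power series in $u$, the $Y_\ell$, and the $\overline{Y_\ell}$. Give $u$ the weight $1$, and give $Y_\ell$ and $\overline{Y_\ell}$ the positive weight $\frac{k_\ell}2-1$. If the series is nonzero, then its part of lowest weight is a nonzero polynomial. By \eqref{zoom}, this polynomial vanishes at $(s,B(s))$, contradicting Step 2. So $\Psi$ vanishes on an open set, and hence everywhere.\qed

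\section{Proof of Theorem \ref{subst} and Corollary \ref{cor}}

The idea is to approach the real line along a horocycle. In the limit, the different substitutions decouple, and we are left with the following special case.

\begin{lemma}\label{base}
For an independent family, the functions $\wt f_\ell^{\,(n)}$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Insert \eqref{right} into a relation $P$ and apply Lemma \ref{freeze} along a horizontal line. We find that $P$ vanishes at a vector with entries $(z^2\partial_z)^n\F_{f_\ell,0}+c_{\ell,n}$, where $c_{\ell,n}\in\mathcal R$. The operators $(z^2\partial_z)^n$ and $\partial_z^n$ are related by an invertible triangular substitution, so $P=0$ by Proposition \ref{formal}.
\end{proof}

We also need a continuity property of high derivatives.

\begin{lemma}\label{cont}
Let $f$ be holomorphic at the cusps, and let $n>2|k|$. Let $b_t$ and $g$ be upper triangular elements of $\PSL_2(\R)$ with $\Gamma b_t\to\Gamma g$ along a sequence of $t$. Then, along a subsequence independent of $n$, we have $\wt{f|_kb_t}^{(n)}\to\omega\,\wt{f|_kg}^{(n)}$ locally uniformly on $\HH$, for a constant $\omega$ of modulus one.
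\end{lemma}

\begin{proof}
Choose $\gamma_t\in\Gamma$ with $\gamma_tb_t\to g$. The functions $f|_kb_t$ and $f|_k\gamma_tb_t$ differ by a constant of modulus one. Hence $f|_kb_t\to\omega f|_kg$ locally uniformly along a subsequence.

Let $\operatorname{dist}$ be the hyperbolic distance. Reduction to the fundamental domain of $\PSL_2(\Z)$ gives
\[
(\im z)^{k/2}|f(z)|\ll\exp\left(\tfrac{|k|}2\operatorname{dist}(z,i)\right).
\]
Since $\gamma_tb_t$ is bounded, the same estimate holds for $f|_kb_t$, uniformly in $t$. Cauchy's estimates then give $(f|_kb_t)^{(n)}(z+iy)\ll(1+y)^{|k|-n}$ for $y\geq0$ and $z$ in a compact set. Now differentiate \eqref{vertical} $n$ times, which removes the constant term of $f|_kb_t$. The integral over $[1,\infty)$ passes to the limit by dominated convergence. The regularized integral over $[0,1]$ does so by locally uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subst}]
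Let $\mathcal M$ be the fraction field of the coefficient ring, and fix an integer $N>2\max|k_\ell|$. It suffices to prove the independence of the functions with $n\geq N$. Indeed, the differential field generated over $\mathcal M$ by the $mr$ functions $\wt f_\ell\circ\phi_j$ then has differential transcendence degree $mr$. These generators must then be differentially independent (see \cite[Chapter II]{Ko}), which by the chain rule is the theorem.

Suppose that $P(\tau;X)\neq0$ is a relation among the functions with $n\geq N$. Give the variable of $\wt f_\ell^{\,(n)}\circ\phi_j$ the weight $2n+2-k_\ell$, and let $P_0$ be the part of $P$ of highest weight $W$. Choose $x_0\in I$ such that $P_0(x_0;X)\neq0$, and such that the numbers $\phi_j(x_0)$ are irrational and pairwise inequivalent under $\G$. By analyticity and our hypothesis, this excludes only countably many $x_0$.

As $\zeta\to\infty$, we have
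\[
\frac{-1}{\phi_j(x_0-1/\zeta)-\phi_j(x_0)}=\frac\zeta{\phi_j'(x_0)}+\text{a real constant}+O(1/\zeta).
\]
So there is $\mu_j=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)\in\PSL_2(\R)$ with $\mu_j\infty=\phi_j(x_0)$ and $\phi_j(x_0-1/\zeta)=\mu_j(\zeta+O(1/\zeta))$. Here $c_j>0$. For large $t$ we factor
\[
\mu_jT_t=b_{j,t}\begin{pmatrix}1&0\\ \frac{c_j}{c_jt+d_j}&1\end{pmatrix},\qquad b_{j,t}:=\begin{pmatrix}\frac1{c_jt+d_j}&a_jt+b_j\\0&c_jt+d_j\end{pmatrix}.
\]
The lower triangular factor tends to the identity. Thus, for fixed $z\in\HH$ and $\tau_t:=x_0-\frac1{z+t}$, we have $\phi_j(\tau_t)=b_{j,t}(z+o(1))$ as $t\to+\infty$.

Next we choose the limit point. By Lemma \ref{linear}, a nontrivial linear combination of the $f_\ell$ of one weight has a least positive frequency. Only finitely many frequencies arise in this way. Hence, if $g_j(z):=N_jz$ with sufficiently rapidly increasing $N_j\in\N$, then the $mr$ forms $f_\ell|_{k_\ell}g_j$ are an independent family.

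By Lemma \ref{ratner}, there is a sequence $t\to+\infty$ along which $\Gamma b_{j,t}\to\Gamma g_j$ for all $j$. After passing to a subsequence, \eqref{affine} and Lemma \ref{cont} give
\[
\wt f_\ell^{\,(n)}(\phi_j(\tau_t))=(c_jt)^{2n+2-k_\ell}\left(\omega_{\ell,j}\,\wt{f_\ell|_{k_\ell}g_j}^{(n)}(z)+o(1)\right)
\]
for all $z\in\HH$, with $|\omega_{\ell,j}|=1$. Insert this into $P$, divide by $t^W$, and pass to the limit. Up to rescaling its variables, $P_0(x_0;X)$ is then a relation over $\C$ among the functions $\wt{f_\ell|_{k_\ell}g_j}^{(n)}$. This contradicts Lemma \ref{base}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conditions are sufficient by Theorem \ref{main} (1). Conversely, suppose that the function continues across $I$. If $\phi\notin\G$, this contradicts Theorem \ref{subst}, applied to the identity map, the map $\phi$, and a maximal independent subfamily of $f_1,f_2$. So $\phi=g\in\G$. By Theorem \ref{main} (1), the function
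\[
\wt f_2-\psi\cdot(c\tau+d)^{2-k_1}\wt{f_1|_{k_1}g}
\]
also continues across $I$. By Theorem \ref{subst} with $r=1$, the pair $f_2,f_1|_{k_1}g$ is not independent. Thus $k_2=k_1$ and $f_2=\lambda f_1|_{k_1}g$. The same theorem for the single form $f_1|_{k_1}g$ now gives $\psi(x)(cx+d)^{2-k_1}=\lambda$.
\end{proof}

\section{Questions and outlook}

Theorem \ref{main} attaches a quantum modular form to every form. Theorem \ref{indep} determines all polynomial relations among the half-integral weight Eichler quantum modular forms of \cite{BR}. Our converse statements do not reach the full generality of Theorem \ref{main}, and we leave the following problems open.

\begin{questions}
\begin{enumerate}
\item Does Theorem \ref{subst} hold for forms with poles or essential singularities at the cusps? The estimate in Lemma \ref{cont} fails for such forms.
\item What is the analogue of Theorem \ref{indep} for complex weights and non-unitary multipliers? In that case the scaling exponent at a quadratic irrational depends on $|v(\gamma)|$, and so may vary from point to point.
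\item If $f$ has poles in $\HH$, then $\wt f$ has branch points. How regular are the cocycles of its boundary values?
\end{enumerate}
\end{questions}

\end{document}
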